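\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\MSet}{(M\text{-set})_{\mathrm{sm}}}

\title[The topos of a $Y$-site]{A short proof that the topos of a $Y$-site
is the category of smooth sets of its absolute Galois monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kondo and Yasuda proved that, under certain cardinality conditions,
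a $Y$-site has a grid and its topos is equivalent to the category
of smooth sets of the associated absolute Galois monoid.
We give a short and elementary proof, in which the monoid is
written as a limit of sets.

The proof needs the cardinality conditions at only one object.
It also gives a necessary and sufficient condition for the fiber
functor of an arbitrary grid to be an equivalence.
\end{abstract}

\maketitle

\section{Introduction}
The theorem is recalled in Section~\ref{sec:intro thm} and the proof
is sketched in Section~\ref{sec:intro idea}.
Section~\ref{sec:earlier} records what is owed to earlier work, and
Section~\ref{sec:contents} describes the remaining sections.

\subsection{}\label{sec:intro thm}
Sheaves on the site of finite separable extensions of a field are
the same as discrete sets with a continuous action of the absolute
Galois group. Kondo and Yasuda \cite{KY} extended this to a class
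of sites which they call {\it $Y$-sites}. The separable closure is
replaced by a {\it grid}, which is a diagram $(X_i)$ in the site
indexed by a poset. A grid determines an {\it absolute Galois monoid}
$M$, submonoids $\bK_i\subset M$, and a {\it fiber functor} $\omega$
from sheaves to {\it smooth} $M$-sets.
We prove the following (see Theorem~\ref{thm:main} for the precise form).

\begin{thm}\label{thm:intro}
The fiber functor of any grid of a $Y$-site is faithful.
If some object of the site satisfies one of two cardinality conditions,
then a grid exists, and the fiber functor of every grid is an equivalence.
\end{thm}

This contains the main theorem of \cite{KY} (Theorem 5.8.1 there)
together with the existence of a grid (Proposition 6.2.1 there).
For the equivalence, \cite{KY} assumes a cardinality condition
at every object.

\subsection{}\label{sec:intro idea}
Put $\Phi(X)=\varinjlim_i\Hom(X_i,X)$, and let $p_i\in\Phi(X_i)$ be
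the class of the identity. The proof of the equivalence has three steps.
\begin{enumerate}
\item The map $m\mapsto(mp_i)_i$ is a bijection
$M\to\varprojlim_i\Phi(X_i)$.
\item For the {\it edge objects} $i$, which are cofinal, the projection
$M\to\Phi(X_i)$ is surjective and its fibers are the cosets of $\bK_i$.
The cardinality conditions serve only for the surjectivity.
\item It follows that $S\mapsto\Hom_M(\Phi(-),S)$ is a quasi-inverse
of $\omega$.
\end{enumerate}
In \cite{KY} the isomorphism $\Phi(X_i)\cong M/\bK_i$ appears in
Section 10.2, as a consequence of the main theorem.
Proving it first removes most of the work.
By (1), an element of $M$ is specified by a compatible family of
elements, so functors between undercategories need not be glued.
The quasi-inverse in (3) involves no choices, so its functoriality
is automatic. We need neither pregrids, nor a formula for sheafification,
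nor the projective system of Galois groups.

The surjectivity in (2) turns out to be necessary as well.
We show in Proposition~\ref{prop:criterion} that, for any grid,
it holds if and only if $\omega$ is full, and if and only if $\omega$
is an equivalence. The problem of finding a necessary condition
is raised in \cite[Section 19]{KY}.

\subsection{Relations to earlier work}\label{sec:earlier}
The only proof of the theorem in this generality that we know of
is that of \cite[Sections 6--8]{KY}, which rests on Sections 2--5 there.
We use none of its lemmas, but we keep several of its ideas.
The two assertions in (2) correspond to Lemmas 7.7.1 and 8.1.5 of
\cite{KY}, and the first is proved there too by a nonemptiness theorem
for limits. Our Lemma~\ref{lem:transitive} is contained in
\cite[Section 4.2]{KY}. Grids made of pairs $(X,x)$ occur in
\cite[Sections 16 and 17]{KY}, where a monoid is given in advance.
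The sequel \cite{KY2} describes $M$ by endomorphisms of a pro-object,
which is the idea behind (1).

The plan of writing the symmetries of a fiber functor as a limit over
Galois objects is Grothendieck's \cite[Expos\'e V]{SGA1}.
It was carried over to profinite monoids by Uramoto \cite{U}.
The functor in (3) is the usual Hom functor adjoint to a tensor product
\cite[Chapter VII]{MM}; for groups see \cite[III.9]{MM}.
For atomic topologies, Caramello \cite{C} derives an equivalence
from an ultrahomogeneous object, and the surjectivity in (2) is the
analogue of her condition for monoids.
Rogers \cite{R1}, \cite{R2} characterizes the toposes of continuous
monoid actions, and expresses the endomorphism monoid of their canonical
point as a limit of discrete sets. Di, Li and Liang \cite{DLL} go from a
topological monoid to a site, and use a divisibility condition similar to
Lemma~\ref{lem:division}. No result of these papers is used below.

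\subsection{}\label{sec:contents}
Section~\ref{sec:defs} gives the definitions and the precise statement.
Steps (1) and (2) are carried out in Section~\ref{sec:limit}, and
step (3) in Section~\ref{sec:equiv}.
In Section~\ref{sec:existence} we construct a grid, which completes the proof.
Section~\ref{sec:complements} contains the criterion mentioned above and
the application to locally profinite groups.

\section{$Y$-sites, grids, and the statement of the theorem}\label{sec:defs}
This section recalls the definitions of \cite[Sections 2--5]{KY} in the
form in which we use them.

\subsection{Conventions}
Smallness refers to a fixed universe. For a presheaf $F$, a section
$s\in F(X)$ and a morphism $f:Y\to X$, we write $sf$ for $F(f)(s)$.
In an ordered set there is an arrow $i\to j$ when $i\le j$.
Accordingly, {\it directed} means that every finite subset has a lower
bound, and a subset is {\it cofinal} if every element lies above one of
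its members. We use two standard facts on a projective system of sets
with a directed index set.
\begin{enumerate}
\item[(L1)] If the sets are finite and nonempty, the limit is nonempty.
\item[(L2)] If the transition maps are surjective and the index set has
a countable cofinal subset, the limit surjects onto each term.
\end{enumerate}
The first follows from Tychonoff's theorem, and the second by lifting
along a cofinal sequence.

\subsection{$Y$-sites}
Let $(\cC,J)$ be a site with $\cC$ nonempty and essentially small.
A morphism is a {\it covering} if the sieve it generates belongs to $J$.
The coverings form the collection denoted by $\cT(J)$ in \cite{KY}.
A covering $f:Y\to X$ is {\it Galois} if, whenever $a,b:Z\to Y$ satisfy
$fa=fb$, we have $b=ga$ for some $g\in\Aut_X(Y)$.

\begin{defn}
The site is a {\it $Y$-site} if the following hold.
\begin{enumerate}
\item[(Y1)] Every morphism is an epimorphism.
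\item[(Y2)] Every sieve in $J$ contains a covering.
\item[(Y3)] A composite $fg$ is a covering if and only if $f$ and $g$ are.
\item[(Y4)] Any two objects receive coverings from a common object.
\item[(Y5)] For every covering $f$, some composite $fg$ is a Galois covering.
\end{enumerate}
\end{defn}

Applying (Y2) to the pullback of a sieve gives the Ore condition:
\begin{enumerate}
\item[(O)] For a covering $f:Y\to X$ and a morphism $u:X'\to X$, there
are a covering $f':Y'\to X'$ and a morphism $u':Y'\to Y$ with $fu'=uf'$.
\end{enumerate}
The {\it cardinality conditions} on an object $B$ are the following.
\begin{enumerate}
\item[(C1)] Between any two coverings of $B$ there are only finitely
many morphisms over $B$.
\item[(C2)] There is a countable set of coverings of $B$ such that every
covering of $B$ receives a morphism over $B$ from one of them.
\end{enumerate}
By (Y3), a morphism over $B$ between coverings of $B$ is a covering.
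So these are the conditions of \cite[Section 5.8]{KY} on the category
$\cC(\cT(J))_{/B}$.

\subsection{Grids and the absolute Galois monoid}
Let $\iota$ be a functor from a small poset $\cC_0$ to $\cC$.
We write $X_i$ for $\iota(i)$, and $\iota_{ij}:X_i\to X_j$ for the image
of $i\le j$. We call $i$ an {\it edge object} if $\iota_{ji}$ is a
covering for all $j\le i$.

\begin{defn}
The pair $(\cC_0,\iota)$ is a {\it grid} if the following hold.
\begin{enumerate}
\item[(G1)] Any two objects of $\cC_0$ have a lower bound.
\item[(G2)] Every object of $\cC$ is isomorphic to $X_i$ for some edge object $i$.
\item[(G3)] Every covering of $X_i$ is isomorphic over $X_i$ to
$\iota_{ji}$ for some $j\le i$.
\item[(G4)] For every $i$, the functor $\cC_{0,i/}\to\cC_{X_i/}$ between
undercategories is an equivalence.
\end{enumerate}
\end{defn}

By (Y3), an object below an edge object is an edge object.
Hence the edge objects are cofinal.

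The {\it absolute Galois monoid} $M$ consists of the pairs $(\alpha,\gamma)$
of a functor $\alpha:\cC_0\to\cC_0$ and a natural isomorphism
$\gamma=(\gamma_i:X_i\to X_{\alpha(i)})_i$. The product is
$(\alpha,\gamma)(\beta,\delta)=(\alpha\beta,(\gamma_{\beta(i)}\delta_i)_i)$.
Let $\bK_i$ be the submonoid defined by $\alpha(i)=i$ and $\gamma_i=\id$.
A left $M$-set is {\it smooth} if each element is fixed by $\bK_i$ for
some edge object $i$. The smooth $M$-sets form a category $\MSet$.

For a presheaf $F$ put $\omega(F)=\varinjlim_i F(X_i)$, and write $[s,i]$
for the class of $s\in F(X_i)$. The monoid acts, functorially in $F$, by
\[
(\alpha,\gamma)[s,i]=[s\gamma_i^{-1},\alpha(i)].
\]
This action is smooth, since $\bK_i$ fixes $[s,i]$ and the edge objects
are cofinal. The {\it fiber functor} is $\omega:\Shv(\cC,J)\to\MSet$.

\subsection{The statement}
\begin{thm}\label{thm:main}
Let $(\cC,J)$ be a $Y$-site.
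\begin{enumerate}
\item The fiber functor of any grid is faithful.
\item If some object $B$ satisfies {\rm (C1)} or {\rm (C2)}, the fiber
functor of any grid is an equivalence of categories.
\item Under the assumption of {\rm (2)}, a grid exists.
\end{enumerate}
\end{thm}

\section{The absolute Galois monoid as a limit}\label{sec:limit}
In this section and the next we fix a $Y$-site and a grid.
Our aim here is to identify the $M$-sets attached to representable presheaves.

\subsection{The functor $\Phi$}
For an object $X$ of $\cC$, consider the smooth $M$-set
\[
\Phi(X)=\omega(\Hom(-,X))=\varinjlim_i\Hom(X_i,X).
\]
A morphism $f:Y\to X$ induces an $M$-equivariant map $\Phi(f)$,
which we write as $y\mapsto fy$. Put $p_i=[\id,i]\in\Phi(X_i)$.
Then $[u,i]=up_i$ and $\iota_{ij}p_i=p_j$. For $m=(\alpha,\gamma)$ we have
\begin{equation}\label{eq:action}
mp_i=\gamma_i^{-1}p_{\alpha(i)}.
\end{equation}

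\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Any $x\in\Phi(X)$ and $y\in\Phi(Y)$ can be written as $ap_k$ and
$bp_k$ with the same $k$. If $f,f':X\to X'$ satisfy $fx=f'x$, then $f=f'$.
\item If $fp_i=p_j$, then $i\le j$ and $f=\iota_{ij}$.
Every $x\in\Phi(X)$ equals $\theta p_j$ for a unique $j$ and a unique
isomorphism $\theta:X_j\to X$.
\item If $f:Y\to X$ is a covering, then $\Phi(f)$ is surjective.
If $f$ is Galois, then $\Aut_X(Y)$ is transitive on each fiber of $\Phi(f)$.
\item For an edge object $i$, the set
$I_i=\{j\le i\mid\iota_{ji}\text{ is Galois}\}$ is cofinal in $\cC_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is (G1). If $fap_k=f'ap_k$, then
$fa\iota_{lk}=f'a\iota_{lk}$ for some $l\le k$, and $f=f'$ by (Y1).

(2) Suppose $fp_i=p_j$ and take $k\le i,j$. By (1) we have
$f\iota_{ki}=\iota_{kj}$, so the fullness in (G4) gives $i\le j$ and
$f=\iota_{ij}$. Next let $x=up_i$. The essential surjectivity in (G4)
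gives $u=\theta\iota_{ij}$ with $\theta$ an isomorphism, so $x=\theta p_j$.
If also $x=\theta'p_{j'}$ with $\theta'$ an isomorphism, the first claim
gives $j\le j'\le j$. Then $\theta=\theta'$ by (1).

(3) Let $x=up_i\in\Phi(X)$. By (O) and (G3) we have $fu'=u\iota_{ji}$ for
some $j\le i$ and some $u'$. Thus $x=f(u'p_j)$.
If $f$ is Galois and $ap_k$, $bp_k$ lie in one fiber, then $fa=fb$ by (1).
So $b=ga$ with $g\in\Aut_X(Y)$.

(4) Let $k\le i$. By (Y5), some $\iota_{ki}g$ is a Galois covering.
As $g$ is a covering by (Y3), we may take $g=\iota_{jk}$ by (G3).
Then $j\le k$ and $j\in I_i$.
\end{proof}

\subsection{The elements of $M$}
\begin{lem}\label{lem:limit}
The map $m\mapsto(mp_i)_i$ is a bijection $M\to\varprojlim_i\Phi(X_i)$,
and $\bK_i$ is the stabilizer of $p_i$.
\end{lem}

\begin{proof}
By \eqref{eq:action} and Lemma~\ref{lem:basic}(2), the element $mp_i$
determines $\alpha(i)$ and $\gamma_i$. This gives the injectivity and
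the claim on $\bK_i$. Given a compatible family $(x_i)$, write
$x_i=\gamma_i^{-1}p_{\alpha(i)}$ with $\gamma_i$ an isomorphism.
For $i\le j$, compatibility reads
$\gamma_j\iota_{ij}\gamma_i^{-1}p_{\alpha(i)}=p_{\alpha(j)}$.
By Lemma~\ref{lem:basic}(2) again, $\alpha(i)\le\alpha(j)$ and
$\gamma_j\iota_{ij}=\iota_{\alpha(i)\alpha(j)}\gamma_i$.
So $(\alpha,\gamma)$ is an element of $M$, and it maps to $(x_i)$.
\end{proof}

\begin{lem}\label{lem:division}
Let $i$ be an edge object, $x\in\Phi(X_i)$, and $m,m'\in M$.
If $m'p_i=mx$, then $m'=mn$ for some $n\in M$ with $np_i=x$.
In particular, $m'p_i=mp_i$ implies $m'\in m\bK_i$.
\end{lem}

\begin{proof}
The element $m$ acts injectively on each $\Phi(X)$. Indeed,
$m(ap_k)=m(bp_k)$ means $a(mp_k)=b(mp_k)$, which forces $a=b$ by
Lemma~\ref{lem:basic}(1).

Let $j\in I_i$. We use both parts of Lemma~\ref{lem:basic}(3).
Choose $y\in\Phi(X_j)$ above $x$. Both $m'p_j$ and $my$ lie above $mx$,
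so $m'p_j=g(my)=m(gy)$ for some $g\in\Aut_{X_i}(X_j)$.
Hence there is a unique $x_j\in\Phi(X_j)$ with $mx_j=m'p_j$.
By uniqueness, the family $(x_j)_{j\in I_i}$ is compatible and $x_i=x$.
As $I_i$ is cofinal, Lemma~\ref{lem:limit} gives $n\in M$ with
$np_j=x_j$ for all $j\in I_i$, and shows that $mn=m'$.
\end{proof}

\subsection{Homogeneous grids}
\begin{defn}
The grid is {\it homogeneous} if $Mp_i=\Phi(X_i)$ for every edge object $i$.
\end{defn}

\begin{prop}\label{prop:homogeneous}
If some object $B$ satisfies {\rm (C1)} or {\rm (C2)}, the grid is homogeneous.
\end{prop}

\begin{proof}
By (G2) we may assume $B=X_e$ with $e$ an edge object.
The system $(\Phi(X_j))_{j\in I_e}$ has limit $M$ by Lemma~\ref{lem:limit},
and its transition maps are surjective by Lemma~\ref{lem:basic}(3).
It suffices to show that $M$ surjects onto each term, because for an edge
object $i$ and $j\in I_e$ with $j\le i$, the map $\Phi(X_j)\to\Phi(X_i)$
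is surjective.

Assume (C1). For $k\in I_e$, each fiber of $\Phi(X_k)\to\Phi(B)$ is an
orbit of the finite group $\Aut_B(X_k)$. So the transition maps have
finite nonempty fibers. Given $x\in\Phi(X_j)$, apply (L1) to the fibers
over $x$.

Assume (C2). By (Y5) and (G3) we may take the countable set to be
$\{\iota_{ke}\mid k\in A\}$ with $A\subset I_e$.
By (L2) it is enough to show that $A$ is cofinal.
Given $j\le e$, choose $k\in A$ and a morphism $u:X_k\to X_j$ over $B$.
It is a covering, so $p_j=uy$ for some $y\in\Phi(X_k)$.
Both $y$ and $p_k$ lie above $p_e$, so $y=gp_k$ with $g\in\Aut_B(X_k)$.
Thus $(ug)p_k=p_j$, and $k\le j$ by Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the fiber functor is an equivalence}
\label{sec:equiv}
We write down a functor $R$ in the direction opposite to $\omega$,
and check that it is a quasi-inverse when the grid is homogeneous.

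\subsection{The functor $R$}
For a smooth $M$-set $S$, define a presheaf $R(S)$ by
\[
R(S)(X)=\Hom_M(\Phi(X),S).
\]

\begin{lem}\label{lem:sheaf}
The presheaf $R(S)$ is a sheaf.
\end{lem}

\begin{proof}
Let $(\phi_f)_{f\in\Sigma}$ be a matching family on a sieve $\Sigma\in J(X)$,
so that $\phi_{fa}=\phi_f\circ\Phi(a)$. We need a unique equivariant map
$\phi:\Phi(X)\to S$ with $\phi(fy)=\phi_f(y)$ for all $f\in\Sigma$ and all $y$.
By (Y2) and Lemma~\ref{lem:basic}(3), every element of $\Phi(X)$ has the
form $fy$. If $fy=f'y'$, write $y=ap_k$ and $y'=bp_k$. Then $fa=f'b$ by
Lemma~\ref{lem:basic}(1), so $\phi_f(y)=\phi_{fa}(p_k)=\phi_{f'}(y')$.
The formula therefore defines $\phi$, and $\phi$ is equivariant because
the maps $\Phi(f)$ and $\phi_f$ are.
\end{proof}

For a sheaf $F$ and a smooth $M$-set $S$ we have natural maps
\begin{align*}
\eta&:F\to R\omega(F), & \eta(s)(up_i)&=[su,i],\\
\epsilon&:\omega R(S)\to S, & \epsilon[\phi,i]&=\phi(p_i).
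\end{align*}
The map $\eta(s)$ is equivariant, being the image under $\omega$ of the
morphism $\Hom(-,X)\to F$ defined by $s\in F(X)$.
The map $\epsilon$ is equivariant by \eqref{eq:action}.

\subsection{Faithfulness}\label{sec:faithful}
Let $i$ be an edge object and let $s,s'\in F(X_i)$ satisfy $\eta(s)=\eta(s')$.
Evaluating at $p_i$ gives $s\iota_{ji}=s'\iota_{ji}$ for some $j\le i$.
Since $\iota_{ji}$ is a covering, $s=s'$. By (G2), $\eta$ is injective.
A morphism of sheaves $\lambda$ satisfies
$\eta\circ\lambda=R\omega(\lambda)\circ\eta$, so it is determined by
$\omega(\lambda)$. This proves Theorem~\ref{thm:main}(1).

\subsection{The equivalence}
Theorem~\ref{thm:main}(2) follows from Proposition~\ref{prop:homogeneous}
and the next proposition.

\begin{prop}\label{prop:equiv}
If the grid is homogeneous, then $\eta$ and $\epsilon$ are isomorphisms.
\end{prop}

\begin{proof}
Homogeneity implies that, for an edge object $i$, an equivariant map on
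$\Phi(X_i)$ is determined by its value at $p_i$.

Let $i$ be an edge object and $\phi\in R\omega(F)(X_i)$.
Write $\phi(p_i)=[t,j]$ with $j\le i$. The maps $\phi\circ\Phi(\iota_{ji})$
and $\eta(t)$ agree at $p_j$, so they are equal. By (G2), every section of
$R\omega(F)$ is thus locally in the image of $\eta$.
The local preimages match because $\eta$ is injective, and they glue in $F$.
As $R\omega(F)$ is a sheaf, the glued section is a preimage.
So $\eta$ is an isomorphism.

Two elements of $\omega R(S)$ can be written as $[\phi,i]$ and $[\phi',i]$
with $i$ an edge object. If $\phi(p_i)=\phi'(p_i)$, then $\phi=\phi'$,
so $\epsilon$ is injective. Let $v\in S$, and choose an edge object $i$
such that $\bK_i$ fixes $v$. By homogeneity and Lemma~\ref{lem:division},
the rule $\phi(mp_i)=mv$ defines an equivariant map $\Phi(X_i)\to S$.
We have $\epsilon[\phi,i]=v$, so $\epsilon$ is surjective.
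\end{proof}

\section{Proof of Theorem~\ref{thm:main}: existence of a grid}
\label{sec:existence}
Let $B$ be an object satisfying (C1) or (C2). We first arrange Galois
coverings of $B$ into a projective system, and then read off a grid from it.

\subsection{A system of Galois coverings}
\begin{lem}\label{lem:transitive}
Let $Y\to B$ be a Galois covering, and let $v,w:Y\to Z$ be morphisms over $B$.
Then $w=vg$ for some $g\in\Aut_B(Y)$.
\end{lem}

\begin{proof}
By (Y3), $v$ is a covering, so (O) gives $a,b$ with $va=wb$.
Then $a$ and $b$ have the same composite with $Y\to B$, so $a=gb$ with
$g\in\Aut_B(Y)$. Now $vgb=wb$, and we cancel $b$.
\end{proof}

\begin{lem}\label{lem:tower}
There is a projective system $(Y_j,\,t_{jk}:Y_j\to Y_k)$ of Galois coverings
of $B$ and morphisms over $B$, indexed by a directed preordered set,
such that every covering of $B$ receives a morphism over $B$ from some $Y_j$.
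\end{lem}

\begin{proof}
All morphisms in this proof are over $B$. By (O), (Y3) and (Y5), any finitely
many coverings of $B$ receive morphisms from a single Galois covering.
Under (C2), enumerate the countable set as $Z_1,Z_2,\dots$, and choose
inductively a Galois covering mapping to $Z_r$ and to the one chosen before.
The resulting sequence is the required system.

Under (C1), let $(Y_j)_{j\in I}$ represent the isomorphism classes of
Galois coverings of $B$, and write $j\le k$ if there is a morphism
$Y_j\to Y_k$. For a finite set $A\subset I$, let $U_A$ be the finite set of
families $(t_{jk})$, indexed by the pairs $j\le k$ in $A$, such that
$t_{jj}=\id$ and $t_{kl}t_{jk}=t_{jl}$.
By (L1) it suffices to show that each $U_A$ is nonempty.
Choose a covering $Z$ of $B$ with morphisms $u_j:Z\to Y_j$ for $j\in A$.
For $j\le k$, take any $t:Y_j\to Y_k$. As $Y_k$ is Galois, $u_k=gtu_j$ for
some $g\in\Aut_B(Y_k)$. Put $t_{jk}=gt$. Then $t_{jk}u_j=u_k$, and the
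required identities follow by cancelling $u_j$.
\end{proof}

\subsection{Construction of the grid}
Take such a system. Put $\Psi(X)=\varinjlim_j\Hom(Y_j,X)$, and let
$q_j\in\Psi(Y_j)$ be the class of the identity.
Let $\cE$ be the category of pairs $(X,x)$ with $x\in\Psi(X)$, a morphism
$(Y,y)\to(X,x)$ being a morphism $f:Y\to X$ with $fy=x$.
As in Lemma~\ref{lem:basic}(1), condition (Y1) shows that $fy=f'y$ implies
$f=f'$. So a skeleton $\cC_0$ of $\cE$ is a small poset.
Let $\iota$ be the functor $(X,x)\mapsto X$. The grid axioms are invariant
under equivalence, so we may check them on $\cE$.

(G1) Any two objects receive morphisms from a common $(Y_j,q_j)$.

(G2) Let $X$ be an object of $\cC$. By (Y4) there are coverings
$X\leftarrow Z\to B$. Some $Y_j$ maps to $Z$ over $B$, so by (Y3) there is
a covering $u:Y_j\to X$. We claim that $(X,uq_j)$ is an edge object.
Suppose $fy=uq_j$, and write $y=vq_k$ with $k\le j$.
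Then $fv=ut_{kj}$ is a covering, and hence so is $f$.

(G3) Let $f:Y\to X$ be a covering and $x=uq_j\in\Psi(X)$.
We must find $y$ with $fy=x$. By (O) we have $fu'=uf'$ for a covering
$f':Z\to Y_j$. As $Z$ covers $B$ through $f'$, there are $k\le j$ and
$v:Y_k\to Z$ over $B$. By Lemma~\ref{lem:transitive}, $t_{kj}=f'vg$ for some
$g\in\Aut_B(Y_k)$. Hence $x=ut_{kj}q_k=f(u'vgq_k)$.

(G4) A morphism $f:X\to X'$ lifts to exactly one morphism out of $(X,x)$,
namely $(X,x)\to(X',fx)$. So $\cE_{(X,x)/}\to\cC_{X/}$ is an isomorphism.

This completes the proof of Theorem~\ref{thm:main}.\qed

\section{On homogeneity and locally profinite groups}\label{sec:complements}
We close with two further consequences of Lemma~\ref{lem:division}.
They are not needed for Theorem~\ref{thm:main}.

\subsection{A necessary and sufficient condition}
\begin{prop}\label{prop:criterion}
For any grid of any $Y$-site, the following are equivalent.
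\begin{enumerate}
\item The grid is homogeneous.
\item The fiber functor is an equivalence.
\item The fiber functor is full.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:equiv}, we need only show that (3) implies (1).
Let $i$ be an edge object, put $S=\Phi(X_i)$, and let $\chi:S\to\{0,1\}$ be
the characteristic function of $Mp_i$. By Lemma~\ref{lem:division},
$mx\in Mp_i$ holds if and only if $x\in Mp_i$.
So $\chi$ is equivariant for the trivial action on $\{0,1\}$.

Let $D$ be the constant presheaf with value $\{0,1\}$.
By (Y2) and (O), a matching family for $D$ on a sieve in $J$ is constant,
so $D$ is a sheaf. Moreover $\omega(D)=\{0,1\}$ with the trivial action.
By fullness, $\chi\circ\epsilon=\omega(\lambda)$ for some $\lambda:R(S)\to D$.
Any $x=up_j\in S$ equals $\epsilon[\Phi(u),j]$, and $\Phi(u)$ is the pullback
along $u$ of $\id_S\in R(S)(X_i)$. Hence $\chi(x)=\lambda(\id_S)$ does not
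depend on $x$. As $\chi(p_i)=1$, we get $Mp_i=S$.
\end{proof}

\subsection{Locally profinite groups}
We also recover \cite[Theorem 11.2.1]{KY}.

\begin{cor}
Let $(\cC,J)$ be a $Y$-site in which every morphism is a covering and all
Hom sets are finite. Then $\Shv(\cC,J)$ is equivalent to the category of
discrete sets with a continuous action of a locally profinite group.
The group can be taken profinite if $\cC$ has a final object.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} there is a grid, and $\omega$ is an equivalence.
Every $i$ is an edge object. For $m=(\alpha,\gamma)$ we have
$p_{\alpha(i)}=m(\gamma_ip_i)$, so Lemma~\ref{lem:division} with $m'=1$
gives a right inverse of $m$. Thus $M$ is a group.
The stabilizers $\bK_i$ form a directed family, and
$m\bK_im^{-1}=\bK_{\alpha(i)}$ by \eqref{eq:action}.
They are therefore a basis at $1$ of a group topology, for which smooth
means continuous. The bijection of Lemma~\ref{lem:limit} is then a
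homeomorphism. It identifies $\bK_i$ with the limit over $j\in I_i$ of the
fibers of $\Phi(X_j)\to\Phi(X_i)$ above $p_i$, which are finite.
So $\bK_i$ is profinite. If $X_i$ is final, then $\Phi(X_i)=\{p_i\}$ and
$M=\bK_i$.
\end{proof}

\end{document}
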